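\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{ytableau}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\LRtabs}{\mathrm{LR}_\lambda^{\mu}(\mathfrak{d})}
\newcommand{\Td}{T^{\mathfrak{d}}(\mu)}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\So}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Sundaram type correspondence for $\SO(3)$:\\ walks in a quadrant and Robinson-Schensted insertion}
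\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jagenteufel constructed a descent-preserving bijection between vacillating tableaux for $\SO(3)$ and pairs formed by a standard Young tableau and one of Kwon's orthogonal Littlewood-Richardson tableaux. We give a short, elementary proof of her theorem.

A table with six lines turns the vacillating tableau into a word in three letters. The recording tableau of this word is the standard Young tableau, and its insertion tableau encodes Kwon's tableau.

We also recover the quasi-symmetric expansion of the Frobenius characters, the bijection for Riordan paths, and the concatenation and insertion properties.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of Jagenteufel~\cite{J}, which answers for $\SO(3)$ a question from Sundaram's thesis~\cite{Su}. The theorem provides an explicit bijection
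\begin{equation}\label{eqMain}
\{\text{vacillating tableaux of length $r$ and shape $\mu$}\}\longrightarrow
\bigsqcup_{\lambda\vdash r,\ \ell(\lambda)\le 3}\SYT(\lambda)\times\LRtabs
\end{equation}
that preserves descent sets. Here $\LRtabs$ is the set of orthogonal Littlewood-Richardson tableaux of Kwon~\cite{K}. Both sides index a basis of the multiplicity space $U(r,\mu)$ of an irreducible representation of $\SO(3)$ in $(\mathbb{C}^3)^{\otimes r}$, and the right side displays its decomposition into Specht modules.

The proof in~\cite{J} sorts Kwon's tableaux into four cases, reduces to $\mu=\emptyset$ with one pair of algorithms, and treats $\mu=\emptyset$ with a second pair. We need none of these steps. We let the letters $1,2,3$ move a point in a quadrant, so that every word describes a walk, and we consider the words whose walk ends at one prescribed point. Recording the heights along the walk identifies these words with the left side of~\eqref{eqMain}. Robinson-Schensted insertion identifies them with the right side. The proof occupies Sections~\ref{secLR} to~\ref{secProp}, and it takes for granted only the textbook properties of Robinson-Schensted insertion.

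Jagenteufel extended her theorem to $\SO(2k+1)$ in~\cite{J2}. For $\mu=\emptyset$ the underlying enumeration is due to Okada~\cite{O}, and Amaral, Gil and Weiner~\cite{AGW} give another bijection. The work closest to ours is that of Proctor~\cite{P}, Watanabe~\cite{W} and Lecomte~\cite{L}, all of which applies in every dimension. Proctor defined an orthogonal insertion algorithm. Watanabe obtained a related algorithm from quantum symmetric pairs, using complementation of the first column of a tableau, and derived a branching rule from it. Lecomte describes Proctor's insertion by moves between adjacent columns and runs it backwards along a path. This gives a branching bijection~\cite[Theorem~B]{L} which rests on Proctor's theorem, has a different set in place of $\LRtabs$, and is stated without descents. He also compares Watanabe's multiplicity sets with those of Jang and Kwon~\cite[Remark~11.7]{L}.

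Our walk is this orthogonal insertion in dimension three, written in coordinates (see Remark~\ref{remCompare}), and Lemma~\ref{lemComponents} is a counterpart of~\cite[Lemma~4.1]{L}. Reading a tuple of columns as a $0$-$1$ matrix and transposing it is a standard device, see van Leeuwen~\cite{vL}; Heo and Kwon~\cite{HK} use it for the symplectic analogue of Kwon's tableaux. We claim none of these ideas. Our contribution is the direct and complete proof of~\eqref{eqMain} that the coordinates allow. Bijectivity and descents are read off one table, and membership in $\LRtabs$ becomes a condition on the endpoint of the walk.

The quasi-symmetric expansion of $\mathrm{ch}\,U(r,\mu)$ follows at once. In Section~\ref{secFurther} we deduce the results of~\cite{J} on Riordan paths, concatenation and insertion.

\section{Background}

Throughout, $\mu=(m)$ with $m\ge0$, and $\lambda$ is a partition of $r$ with at most three parts. Its conjugate is $\lambda'$. We write $[m]=\{1,\dots,m\}$.

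\subsection{Schur-Weyl duality}

Let $V=\mathbb{C}^3$, and let $c_\lambda^\mu$ be the multiplicity of the irreducible $\SO(3)$ representation $V(\mu)$ in the irreducible $\GL(3)$ representation of highest weight $\lambda$. Restricting Schur-Weyl duality to $\SO(3)\times\mathfrak{S}_r$ gives
\[
V^{\otimes r}\cong\bigoplus_\mu V(\mu)\otimes U(r,\mu),\qquad U(r,\mu)\cong\bigoplus_\lambda c_\lambda^\mu\,S(\lambda),
\]
where $S(\lambda)$ is a Specht module. The Frobenius character of $S(\lambda)$ is the Schur function $s_\lambda$. Expanding it into fundamental quasi-symmetric functions $F_D$ by~\cite[Theorem~7.19.7]{St}, we get
\begin{equation}\label{eqFrob}
\mathrm{ch}\,U(r,\mu)=\sum_\lambda c_\lambda^\mu\sum_{Q\in\SYT(\lambda)}F_{\Des(Q)}.
\end{equation}
Here $\Des(Q)$ is the set of entries $j$ of the standard Young tableau $Q$ such that $j+1$ lies in a lower row.

\subsection{Vacillating Tableaux and Descents}

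\begin{definition}
A \emph{vacillating tableau} of length $r$ and shape $(m)$ is a path $w=w_1\dots w_r$ with steps in $\{1,0,-1\}$ from height $0$ to height $m$, which never goes below height $0$ and has no step $0$ at height $0$. Those of shape $\emptyset$ are the \emph{Riordan paths}.

A \emph{hill} is a pair of consecutive steps $1,-1$ starting at height $0$. The \emph{descent set} $\Des(w)$ consists of those $j$ for which $w_j>w_{j+1}$ and $w_jw_{j+1}$ is not a hill.
\end{definition}

This is the descent set used in~\cite{J}. It is due to Rubey and follows the symplectic case treated in~\cite{RSW}.

\subsection{Robinson-Schensted Insertion}\label{secRS}

All words and semistandard tableaux have letters in $\{1,2,3\}$. We identify a set of letters with the word listing it in decreasing order. The \emph{column word} of a tableau lists its columns in this way from left to right, and the \emph{row word} lists its rows from bottom to top. \emph{Knuth equivalence} is the congruence generated by $xzy\equiv zxy$ for $x\le y<z$ and $yxz\equiv yzx$ for $x<y\le z$. We use the following facts, see Fulton~\cite[Sections 1.1, 2.1, 2.3, 4.1]{F}.
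\begin{enumerate}
\item[(RS1)] Row insertion $u\mapsto(P(u),Q(u))$ is a bijection from words of length $r$ to pairs of a semistandard and a standard tableau of a common shape $\lambda\vdash r$.
\item[(RS2)] The word $u$ is Knuth equivalent to the column word and to the row word of $P(u)$.
\item[(RS3)] $\Des(Q(u))=\{j:u_j>u_{j+1}\}$.
\end{enumerate}

\subsection{Crystal Graphs and Orthogonal Littlewood-Richardson Tableaux}

We need one crystal graph, the tensor product of three one-column crystals, with the conventions of~\cite[Section~2.4]{J}. Its vertices are the triples $L=(C_3,C_2,C_1)$ of finite sets of positive integers, thought of as columns. The \emph{size} of $L$ is $|C_3|+|C_2|+|C_1|$.

For $j\ge1$, give a column the sign $+$ if it contains $j$ but not $j+1$, and the sign $-$ if it contains $j+1$ but not $j$. For $j=0$, give it $+$ if it contains neither $1$ nor $2$, and $-$ if it contains both. Read the signs of $C_3,C_2,C_1$ in this order and repeatedly cancel adjacent pairs $-+$. If a $+$ survives, the operator $f_j$ changes the column of the rightmost one: it replaces $j$ by $j+1$, or, for $j=0$, adds the entries $1$ and $2$. If a $-$ survives, $e_j$ makes the opposite change in the column of the leftmost one. These partial maps are mutually inverse, and the edges of the graph are $L\to f_j(L)$.

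A \emph{highest weight element} is a vertex to which no $e_j$ applies. Every component contains one, because each $e_j$ lowers the sum of the entries.

\begin{definition}[Kwon~\cite{K}, see {\cite[Section~2.5]{J}}]\label{defLR}
Let $\Td$ be the union of the components containing
\[
([m],\emptyset,\emptyset)\qquad\text{and}\qquad
\begin{cases}([m],\emptyset,[1])&\text{if }m>0,\\ ([1],[1],[1])&\text{if }m=0.\end{cases}
\]
The set $\LRtabs$ of \emph{orthogonal Littlewood-Richardson tableaux} consists of those $L\in\Td$ such that, for every $j\ge1$, the entry $j$ occurs $\lambda_j'$ times in $L$ and $e_j$ does not apply to $L$.
\end{definition}

In~\cite{J,K} the columns $C_3$ and $C_2$ are drawn together as a skew tableau. This carries no further information or condition, as we verify in Remark~\ref{remSkew}. Kwon proved that $|\LRtabs|=c_\lambda^\mu$~\cite[Theorem~5.3]{K}. We use this only for Corollary~\ref{corFrob}.

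\section{The Bijection for $\SO(3)$}

\subsection{Orthogonal Littlewood-Richardson Tableaux as Walks}\label{secLR}

\begin{definition}
A \emph{state} is a pair $(p,q)$ of nonnegative integers with even sum. Its \emph{height} is $(p+q)/2$. We define four maps on states, named after the points of the compass.
\begin{itemize}
\item $\E$ sends $(p,q)$ to $(p+2,q)$.
\item $\W$ sends $(p,q)$ to $(p-2,q)$ if $p\ge2$. It exchanges $(0,2h)$ and $(1,2h-1)$ for each $h\ge1$, and it sends the origin to $(2,0)$.
\item $\N$ and $\So$ are the mirror images of $\E$ and $\W$, obtained by exchanging the two coordinates.
\end{itemize}
We compose maps \emph{from left to right}. Words act on states by
\[
1=\W,\qquad 2=\E\So,\qquad 3=\N.
\]
The \emph{walk} of a word starts at the origin and applies the letters in turn. Its last state is the \emph{endpoint} of the word. The endpoint of a semistandard tableau is that of its column word.
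\end{definition}

For a semistandard tableau $P$ let $L(P)=(C_3,C_2,C_1)$, where $C_x$ is the set of indices of the columns of $P$ that contain $x$. Put
\[
z(r,m)=\begin{cases}(1,2m-1)&\text{if $m>0$ and $r-m$ is odd,}\\ (0,2m)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thmLR}
The map $P\mapsto L(P)$ is a bijection from the semistandard tableaux of shape $\lambda$ with endpoint $z(r,m)$ onto $\LRtabs$.
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{lemKnuth}
Sets of letters act as follows. In particular, a set and its complement have the same endpoint.
\[
\begin{array}{c|cc|cc|cc|cc}
\text{set}&\emptyset&321&1&32&2&31&3&21\\ \hline
\text{action}&\id&\id&\W&\E&\E\So&\N\W&\N&\So\\
\text{endpoint}&\multicolumn{2}{c|}{(0,0)}&\multicolumn{2}{c|}{(2,0)}&\multicolumn{2}{c|}{(1,1)}&\multicolumn{2}{c}{(0,2)}
\end{array}
\]
Moreover, Knuth equivalent words have the same action.
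\end{lemma}

\begin{proof}
By definition $\E\N=\N\E$ and $\E\W=\N\So=\id$, and
\begin{equation}\label{eqComm}
\W\N=\N\W\quad\text{and}\quad\So\E=\E\So\qquad\text{at every state other than the origin.}
\end{equation}
We also have $\W\So=\So\W$. By symmetry it suffices to check this for $p\ge q$. If $q\ge2$, both sides give $(p-2,q-2)$. If $h\ge2$, then $\W$ translates the pair $(2h,0),(2h-1,1)$ to the pair $(2h-2,0),(2h-3,1)$, and $\So$ exchanges the members of each pair. The remaining states $(0,0)$, $(1,1)$, $(2,0)$ are sent by both sides to $(1,1)$, $(0,0)$, $(0,2)$.

Hence $21$ acts as $\E\So\W=\So$, the word $32$ as $\N\E\So=\E$, and $321$ as $\E\W=\id$. This gives the table. There are eight Knuth relations on three letters, and they translate as follows.
\begin{equation}\label{eqKnuth}
\begin{array}{ll@{\qquad\qquad}ll}
21\cdot1\equiv1\cdot21:&\So\W=\W\So, & 32\cdot3\equiv3\cdot32:&\E\N=\N\E,\\
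32\cdot2\equiv2\cdot32:&\E\E\So=\E\So\E, & 3\cdot31\equiv31\cdot3:&\N\N\W=\N\W\N,\\
21\cdot3\equiv2\cdot31:&\So\N=\E\So\N\W, & 1\cdot32\equiv31\cdot2:&\W\E=\N\W\E\So,\\
21\cdot2\equiv2\cdot21:&\So\E\So=\E\So\So, & 1\cdot31\equiv31\cdot1:&\W\N\W=\N\W\W.
\end{array}
\end{equation}
The first row is already known. In the other rows the right identity is the mirror image of the left one. Neither $\E$ nor $\E\So$ has the origin in its image, so~\eqref{eqComm} gives $\E\E\So=\E\So\E$ and $\E\So\N\W=\E\So\W\N=\So\N$. It also gives $\So\E\So=\E\So\So$ away from the origin, and both sides send the origin to $(2,0)$.
\end{proof}

We encode a vertex $L$ by the sets of letters $K_j=\{x:j\in C_x\}$ for $j\ge1$. The \emph{endpoint} of $L$ is that of the word $K_1K_2\cdots$. For $j\ge1$ the letters of $K_j\setminus K_{j+1}$ carry a $+$, those of $K_{j+1}\setminus K_j$ carry a $-$, and $f_j$ moves one letter from $K_j$ to $K_{j+1}$. The sign rule has two consequences.
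\begin{enumerate}
\item[(A)] No $e_j$ with $j\ge1$ applies to $L$ if and only if $K_1,K_2,\dots$ are the columns of a semistandard tableau $P$, that is, $L=L(P)$. Indeed, every $-$ is cancelled exactly when $|K_{j+1}\cap[x]|\le|K_j\cap[x]|$ for $x=1,2,3$.
\item[(B)] Let $L^*$ arise from $L$ by replacing $K_1$ with its complement. The signs of $L$ for $j=0$ are the signs of $L^*$ for $j=1$, so $f_0(L)^*=f_1(L^*)$ and $e_0(L)^*=e_1(L^*)$.
\end{enumerate}
The vertices $L$ and $L^*$ have sizes of opposite parity. By Lemma~\ref{lemKnuth} they have the same endpoint.

\begin{lemma}\label{lemComponents}
Two vertices lie in the same component if and only if they have the same endpoint and their sizes have the same parity.
\end{lemma}

\begin{proof}
Edges preserve the parity of the size. To see that they preserve the endpoint, it suffices by (B) to show that $f_j$ preserves the action of $K_j\cdot K_{j+1}$ for $j\ge1$. If $|K_j|=1$ or $K_{j+1}=\emptyset$, the word itself does not change, and the same holds for $32\cdot1\to3\cdot21$. The other eight pairs with $|K_j|=2$ and $|K_{j+1}|=1$ change by the relations~\eqref{eqKnuth}. The remaining edges are $321\cdot K\to K\cdot321$ with $|K|=2$, and
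\[
321\cdot1\to31\cdot21\to1\cdot321,\qquad
321\cdot2\to32\cdot21\to2\cdot321,\qquad
321\cdot3\to32\cdot31\to3\cdot321.
\]
Here $321$ acts trivially, and the middle terms act as $\N\W\So=\W$, as $\E\So$ and as $\E\N\W=\N$, as required.

For the converse it suffices to show that a highest weight element $H$ is determined by its endpoint and the parity of its size. By (A) and (B), both $H$ and $H^*$ encode semistandard tableaux. One of the two first columns has at most one cell, so one of the tableaux is a single row, possibly empty. One of the two first columns lacks the letter $1$, so $1\notin K_2$. The row is therefore $1^a\,2^{2t+\delta}\,3^c$ with $a,\delta\in\{0,1\}$ and $t,c\ge0$. The letter $2$ acts by $(p,0)\mapsto(p+1,1)\mapsto(p+4,0)$, so the endpoint is
\begin{equation}\label{eqRow}
(4t+2a+\delta,\ 2c+\delta).
\end{equation}
This determines $t,a,\delta,c$, and hence the pair $\{H,H^*\}$. The parity of the size singles out $H$.
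\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLR}]
The three vertices in Definition~\ref{defLR} have the words $3^m$, $31\cdot3^{m-1}$ and $321$. Their sizes are $m$, $m+1$ and $3$, and their endpoints are $(0,2m)$, $(1,2m-1)$ and $(0,0)$. By Lemma~\ref{lemComponents}, a vertex of size $r$ lies in $\Td$ exactly when its endpoint is $z(r,m)$. By (A), the other conditions defining $\LRtabs$ say that $L=L(P)$ for a semistandard tableau $P$ with column lengths $\lambda_j'$. The columns of $P$ are the sets $K_j$, so $P$ is unique.
\end{proof}

\subsection{Formulation of the Bijection}

The \emph{step} of a move in a walk is the change of height that it causes. Table~\ref{tabMoves} restates the action of the three letters, sorted by letter and step. Each line is a bijection from its set of departures onto its set of arrivals.

\begin{table}[ht]
\centering
\caption{The six kinds of moves}\label{tabMoves}
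\smallskip
\begin{tabular}{|c|c|c|l|l|l|}
\hline
line&letter&step&departures&image of $(p,q)$&arrivals\\ \hline
1&$3$&$1$&all states&$(p,\,q+2)$&$q\ge2$\\
2&$2$&$1$&$q\le1$&$(p+2q+1,\,1-q)$&$q\le1$, except $(0,0)$, $(2,0)$\\
3&$2$&$0$&$q\ge2$&$(p+2,\,q-2)$&$p\ge2$\\
4&$1$&$0$&$p\le1$, except $(0,0)$&$(1-p,\,q+2p-1)$&$p\le1$, except $(0,0)$\\
5&$1$&$-1$&$p\ge2$&$(p-2,\,q)$&all states\\ \hline
6&$1$&$1$&$(0,0)$&$(2,0)$&$(2,0)$\\ \hline
\end{tabular}
\end{table}

\begin{algo}\label{algMain}
Let $w$ be a vacillating tableau of length $r$ and shape $(m)$.
\begin{enumerate}
\item Start at the state $z(r,m)$. For $j=r,\dots,1$, find the move with step $w_j$ that arrives at the current state, call its letter $u_j$, and undo the move.
\item Row insert $u=u_1\dots u_r$ and return $\Phi(w)=\bigl(Q(u),L(P(u))\bigr)$.
\end{enumerate}
\end{algo}

\begin{example}
The running example of~\cite{J} has $r=9$ and $m=2$, so $z(r,m)=(1,3)$. We fill in the last two rows of the following array from right to left.
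\[
\begin{array}{c|ccccccccc}
w_j&1&1&0&-1&0&1&-1&0&1\\ \hline
\text{state after move }j&(0,2)&(0,4)&(2,2)&(0,2)&(2,0)&(2,2)&(0,2)&(1,1)&(1,3)\\
u_j&3&3&2&1&2&3&1&1&3
\end{array}
\]
Row insertion gives
\ytableausetup{smalltableaux,centertableaux}
\[
Q=\ytableaushort{1269,358,47}\,,\qquad P=\ytableaushort{1113,223,33}\,,\qquad L(P)=\bigl(\{1,2,3,4\},\{1,2\},\{1,2,3\}\bigr).
\]
This is the pair assigned to $w$ in~\cite{J}. Both $w$ and $Q$ have descent set $\{2,3,6\}$.
\end{example}

\subsection{From Paths to Words}

Write $w(u)$ for the sequence of steps in the walk of a word $u$.

\begin{lemma}\label{lemBack}
For every state $z$ of height $m$, the map $u\mapsto w(u)$ is a bijection from the words of length $r$ with endpoint $z$ onto the vacillating tableaux of length $r$ and shape $(m)$.
\end{lemma}

\begin{proof}
The arrivals of lines 1, 2 and 6 partition the states of positive height, and so do the arrivals of lines 3 and 4. Thus a state of positive height is reached by exactly one move for each of the steps $1,0,-1$. The origin is reached by exactly one move, and its step is $-1$.

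A vacillating tableau is precisely a path from height $0$ through nonnegative heights whose steps $1$ and $0$ end at positive height. So every $w(u)$ is a vacillating tableau, and every vacillating tableau of shape $(m)$ can be traced back from $z$ in exactly one way. The tracing ends at the origin, the only state of height $0$.
\end{proof}

\begin{lemma}\label{lemDes}
For every word $u$ we have $\Des(w(u))=\{j:u_j>u_{j+1}\}$.
\end{lemma}

\begin{proof}
Let moves $j$ and $j+1$ belong to lines $k$ and $k'$. They can form a hill only if $k=6$, because a step $-1$ from height $1$ departs from $(2,0)$.

Suppose that $k,k'\le5$. If $k'\le k$, neither the letter nor the step decreases. If $k'\ge k+2$, both decrease. The case $k'=k+1$ does not occur, since no arrival of line $k$ is a departure of line $k+1$.

If $k'=6$, then $k=5$, and neither the letter nor the step decreases. If $k=6$, then $u_j=1\le u_{j+1}$ and $k'\in\{1,2,5\}$. The two steps are then $1,1$ or a hill, so $j\notin\Des(w(u))$.
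\end{proof}

\subsection{Properties of the Bijection}\label{secProp}

We can now prove the main theorem of~\cite{J}.

\begin{theorem}\label{thmMain}
The map $\Phi$ of Algorithm~\ref{algMain} is well-defined, and it is a bijection from the vacillating tableaux of length $r$ and shape $\mu$ onto
\[
\bigsqcup_{\lambda\vdash r,\ \ell(\lambda)\le3}\SYT(\lambda)\times\LRtabs.
\]
If $\Phi(w)=(Q,L)$, then $\Des(w)=\Des(Q)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemBack}, the first part of the algorithm is a well-defined bijection onto the words of length $r$ with endpoint $z(r,m)$. By (RS2) and Lemma~\ref{lemKnuth}, a word $u$ has the same endpoint as $P(u)$. So (RS1) restricts to a bijection from these words onto the pairs $(P,Q)$ in which $P$ has endpoint $z(r,m)$. Theorem~\ref{thmLR} identifies such $P$ of shape $\lambda$ with $\LRtabs$. Finally, Lemma~\ref{lemDes} and (RS3) give $\Des(w)=\{j:u_j>u_{j+1}\}=\Des(Q)$.
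\end{proof}

The inverse is equally explicit: recover $P$ from $L$, undo the row insertion, and list the steps of the walk.

\begin{corollary}\label{corFrob}
We have $\mathrm{ch}\,U(r,\mu)=\sum_wF_{\Des(w)}$, summed over the vacillating tableaux $w$ of length $r$ and shape $\mu$.
\end{corollary}

\begin{proof}
Substitute $c_\lambda^\mu=|\LRtabs|$ into~\eqref{eqFrob} and apply Theorem~\ref{thmMain}.
\end{proof}

\subsection{Riordan Paths, Concatenation and Insertion}\label{secFurther}

We show that $\Phi$ also has the further properties announced in the introduction of~\cite{J}. Write $Q_w$ for the first component of $\Phi(w)$.

Fix $i\in\{1,2\}$. In a word, regard the letters $i+1$ as opening and the letters $i$ as closing brackets, and match them. The unmatched ones form a subword $i^{\alpha_i}(i+1)^{\beta_i}$. For a state $(p,q)$ put $d_1=\lceil p/2\rceil$ and $d_2=\lceil q/2\rceil$. The next lemma identifies these numbers with Watanabe's degrees~\cite{W}; the recursion also appears in~\cite[Section~5]{L}.

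\begin{lemma}\label{lemDeg}
The letter $i+1$ increases $d_i$ by one, the letter $i$ replaces $d_i$ by $|d_i-1|$, and the third letter fixes $d_i$. At the endpoint of a word, $d_i=\beta_i+(\alpha_i\bmod2)$.
\end{lemma}

\begin{proof}
The first statement is read off Table~\ref{tabMoves}. The number $\beta_i+(\alpha_i\bmod2)$ obeys the same recursion: appending $i+1$ raises $\beta_i$, while appending $i$ lowers $\beta_i$ if $\beta_i>0$ and raises $\alpha_i$ otherwise.
\end{proof}

The \emph{concatenation} of standard Young tableaux $Q'$ and $Q''$ is formed by adding the size of $Q'$ to all entries of $Q''$ and placing each row after the corresponding row of $Q'$.

\begin{corollary}\label{corRiordan}
The map $w\mapsto Q_w$ is a descent-preserving bijection from the Riordan paths of length $r$ onto the standard Young tableaux of size $r$ with three rows, possibly empty, whose lengths have equal parity. It turns concatenation of Riordan paths into concatenation of tableaux.
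\end{corollary}

\begin{proof}
By Lemma~\ref{lemDeg}, a tableau $P$ has endpoint $(0,0)$ exactly when its row word has $\beta_1=\beta_2=0$ and $\alpha_1,\alpha_2$ even. The first condition forces the first row to end in $1$ and then the second row to end in $2$. So it holds just for the tableau $Y_\lambda$ whose $i^{\text{th}}$ row consists of letters $i$, and for this tableau $\alpha_i=\lambda_i-\lambda_{i+1}$. The first claim now follows from Theorems~\ref{thmLR} and~\ref{thmMain}.

If two Riordan paths have the words $u'$ and $u''$, their concatenation has the word $u'u''$, and $P(u')$ is some $Y_\lambda$. Letters inserted into row $i$ are at least $i$, so the entries of $Y_\lambda$ are never bumped. The insertion of $u''$ therefore proceeds to their right exactly as it does in the empty tableau.
\end{proof}

For the insertion property we use one more classical fact: changing the rightmost unmatched $i$ of a word into $i+1$ preserves its recording tableau~\cite[Theorem~5.5.1]{LLT}. The exchange of twins in the proof below is Watanabe's operator $\widetilde B_i$ in our coordinates.

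\begin{corollary}\label{corInsertion}
If $\bar w$ arises from $w$ by deleting the last step, then $Q_{\bar w}$ arises from $Q_w$ by deleting the largest entry.
\end{corollary}

\begin{proof}
Deleting the last letter of a word $u$ deletes the last step of $w(u)$ and the largest entry of $Q(u)$. So it suffices to show that $Q(u)$ depends only on $w(u)$, and not on the endpoint.

Call two distinct states \emph{$i$-twins} if they have the same height and the same $d_i$. The $1$-twins are the pairs $(2d,q),(2d-1,q+1)$ with $d\ge1$ and $q$ even, and the $2$-twins are their mirror images. The maps $\E,\N,\So$ send $1$-twins to $1$-twins, and so does $\W$ unless $d=1$. Together with the mirror statement, this shows that a letter sends $i$-twins to $i$-twins unless it lowers $d_i$ to $0$.

Suppose that the endpoint of $u$ has an $i$-twin, so that it has $d_i>0$. Write $u=vxv'$, where $x$ is a letter and $v$ is the longest prefix with $d_i=0$. Then $x\in\{i,i+1\}$, and Table~\ref{tabMoves} shows that $v\,i$ and $v\,(i+1)$ end at $i$-twins with $d_i=1$. Since $d_i$ stays positive along $v'$, the words $v\,i\,v'$ and $v\,(i+1)\,v'$ have the same steps and end at $i$-twins. For the same reason, every $i$ in $v'$ is matched within $v'$. By Lemma~\ref{lemDeg}, $v$ has no unmatched $i+1$. Thus the two words differ by changing the rightmost unmatched $i$, and they have the same recording tableau.

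When the states of one height are ordered by $p$, any two neighbours are twins. The claim now follows from Lemma~\ref{lemBack}.
\end{proof}

\begin{remark}\label{remSkew}
In~\cite{J} the components of Definition~\ref{defLR} are taken inside a subgraph. There one requires that $C_3$ and $C_2$ form a skew semistandard tableau when $C_3$ extends $m$ cells below $C_2$, and that $C_2$ can be lowered by at most one cell without destroying this property. Both requirements hold on the whole components, so the definitions agree. Indeed, an extension by $t\ge0$ cells gives a skew semistandard tableau exactly when, for every $j$, the number of entries $\ge j$ in $C_3$ exceeds that in $C_2$ by at most $t$. This says that $t\ge\beta_2$ for the word $K_1K_2\cdots$. On $\Td$ we have $d_2=m$, so $m-\beta_2\in\{0,1\}$ by Lemma~\ref{lemDeg}.
\end{remark}

\begin{remark}\label{remCompare}
The following comparison is not used in any proof. The column moves of~\cite[Section~4]{L} are the operators $e_j$. By~\cite[Lemma~4.1 and Proposition~4.2]{L}, Proctor's insertion tableau of $u$ is therefore encoded by the highest weight element $H$ in the component of the vertex with $K_j=\{u_j\}$. By~\eqref{eqRow}, our height is the length of the single row among $H$ and $H^*$. Hence the bijection of Corollary~\ref{corRiordan} is inverse to Lecomte's map $F_3$, which equals Jagenteufel's map by~\cite[Theorem~C]{L}. For other shapes Jagenteufel appends steps $-1$ and then deletes the largest entries, so by Corollary~\ref{corInsertion} her standard Young tableau is always $Q_w$. We do not claim that the second components always agree.
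\end{remark}

\section{Outlook}

Observations (A) and (B) hold for any number of columns, and Proctor's insertion takes the place of the walk in higher dimensions. What is special to $\SO(3)$ is that the insertion fits into Table~\ref{tabMoves}. It would be interesting to have equally short proofs of Lemmas~\ref{lemBack} and~\ref{lemDes} for $\SO(2k+1)$, with a view to simplifying~\cite{J2} in the same way.

\end{document}
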